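# The optimal error of multi-epoch private matrix factorization, via locally stationary long-memory noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the smallest asymptotic error of matrix factorization mechanisms for differentially private gradient descent when each example is used repeatedly. For $n=kb$ steps with minimum separation $b$, the optimal root mean squared error was known to be of order $k+\sqrt k\log n$. We show that it equals $\frac23k+\pi^{-1}\sqrt k\log_+(b/\sqrt k)$, with remainder $O(\sqrt k)$ when $k\ge\log^2n$ and $O(\sqrt k\log\log n)$ in general. Exact leading terms are also obtained for the maximum error, for cyclic participation, and for learning-rate schedules with momentum and weight decay. The optimal noise is built from blocks of fractional noise whose scale changes over time. The lower bounds hold for all factorizations.

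## 1. Introduction

The theory of private continual summation is sharpest when each individual contributes once, whereas training algorithms visit every example many times. Starting from the tree counters of Dwork et al. (2010) and Chan, Shi and Song (2011), correlated noise entered private learning through Kairouz et al. (2021) and Denisov et al. (2022), in the form of the matrix mechanism of Li et al. (2015). For a single participation the optimal error is $\pi^{-1}\log n+O(1)$; see Bennett (1977), Mathias (1993), Matoušek, Nikolov and Talwar (2020), Fichtenberger, Henzinger and Upadhyay (2023), and Henzinger, Kalinin and Upadhyay (2025).

Much less is known for $k$ participations. Choquette-Choo et al. (2023a, 2023b) introduced the cyclic and minimum-separation models and optimized factorizations numerically. Kalinin and Lampert (2024) gave explicit bounds. Kalinin et al. (2025) then showed that the optimal mean error has order $k+\sqrt k\log n$, and Kalinin and Andersson (2025) obtained bounds for learning-rate schedules. Later work addresses memory cost (Kalinin et al., 2026a, 2026b) and privacy amplification (McKenna and Ganesh, 2026); see also the survey by Pillutla et al. (2025). To our knowledge, the optimal multi-epoch error has been determined only up to constant factors. Yet constant factors are what distinguishes the competing mechanisms.

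We settle this problem with fractional noise of time-varying scale, a model from time series analysis. Following Dahlhaus (1997), Palma and Olea (2010) treat a nonstationary long-memory series block by block. On each block the series is regarded as stationary, with parameters frozen at the rescaled time $u=t/n$. A spectral functional is averaged over the blocks and converges to an integral in $u$, and the pole at frequency zero is handled in the time domain. Their blocks overlap, with a shift that is small relative to the block length. Our noise design resembles this scheme. The memory parameter is $1/2$, the scale is a function of $u$ to be optimized, and the optimal error becomes an integral of a local cost. Overlapping blocks give the sharp second term. The theorems of Palma and Olea, by contrast, require memory below $1/2$.

Section 2 gives the definitions, the four theorems and some examples. The proofs are in Section 3. Section 4 tabulates the limiting constants and Section 5 describes what remains open. Three auxiliary lemmas are proved in the Appendix.

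## 2. Definitions and main results

### 2.1. Multi-epoch factorizations

Let $n=kb$. The $k$ *epochs* are the sets $\{(e-1)b+1,\dots,eb\}$. A *workload* is an $n\times n$ lower triangular matrix $A$ that maps the gradients to the iterates. Plain gradient descent corresponds to $M_n$, the lower triangular matrix of ones.

The set of steps at which one example is used is called a *pattern*. There are two standard rules.

- Under *minimum separation* (sep), a pattern is any subset of $\{1,\dots,n\}$ whose elements are at least $b$ apart.
- Under *cyclic participation* (cyc), a pattern is any subset of one residue class modulo $b$.

A matrix $G$ with $n$ rows is *admissible* if its rows have Euclidean norm at most one and its nonzero rows are indexed by a pattern. Put
$$\operatorname{sens}(C)=\sup\{\|CG\|_F:\ G\text{ admissible}\}.$$
The number of columns of $G$ is the dimension of the model. We leave it unrestricted. Since $G$ has rank at most $k$, every dimension of at least $k$ gives the same value.

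Given a factorization $A=BC$, of any inner dimension, the mechanism adds the noise $\operatorname{sens}(C)BZ$ to the iterates. Here $Z$ is Gaussian white noise whose variance is fixed by the privacy level. Let $B_i$ be the $i$th row of $B$. For a probability vector $P$ on $\{1,\dots,n\}$, define
$$\mathcal E_P(A)=\inf_{BC=A}\operatorname{sens}(C)\Big(\sum_iP_i|B_i|^2\Big)^{1/2},\qquad \mathcal E_{\max}(A)=\inf_{BC=A}\operatorname{sens}(C)\max_i|B_i|.$$
We write $\mathcal E_{\rm mean}$ for $\mathcal E_P$ with $P$ uniform, and indicate the rule by a superscript when needed.

A factorization is *banded* if $X=C^\top C$ satisfies $X_{ij}=0$ for $|i-j|\ge b$. In that case $\|CG\|_F^2=\sum_jX_{jj}|G_j|^2$ for admissible $G$.

Rectangular factors are only a convenience. If $X$ is positive definite, replace $C$ by the lower triangular $\tilde C$ with $\tilde C^\top\tilde C=X$, and replace $B$ by $A\tilde C^{-1}$. This preserves the sensitivity, increases no row norm, and gives a mechanism that runs online; compare Denisov et al. (2022).

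### 2.2. Blockwise fractional noise

We describe factorizations through *measurements*. A linear form $\langle c,z\rangle$ measured with *weight* $x$ is a row $\sqrt x\,c^\top$ of $C$. If the $i$th row of $A$ is a combination $\sum\theta_\nu c_\nu^\top$ of measured forms, the corresponding row of $B$ has $|B_i|^2=\sum\theta_\nu^2/x_\nu$. We call this number the *variance* of row $i$. If every measurement involves at most $b$ consecutive steps, the factorization is banded.

Let $\Theta_m$ be the $m\times m$ lower triangular Toeplitz matrix with entries $\binom{2t}t4^{-t}$, $t\ge0$. These are the coefficients of the fractional integration filter of order $1/2$, so $\Theta_m^2=M_m$ (Bennett, 1977). The rows and columns of $\Theta_m$ have squared norm at most
$$\Gamma_m=\sum_{t<m}\binom{2t}t^216^{-t}\le1+\frac{1+\log m}{\pi}.\tag{1}$$

A *root measurement with budget $y$* of a block $z$ of length $m$ consists of the coordinates of $\Theta_mz$, each with weight $y/\Gamma_m$. One participation in the block adds at most $y$ to the squared sensitivity. Every partial sum within the block is recovered with variance at most $\Gamma_m^2/y$. If $y$ depends on the position of the block, the resulting error is a blockwise version of the locally stationary fractional noise of Palma and Olea (2010), with memory $1/2$.

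### 2.3. Assumptions

The first condition concerns the limiting kernel and the second its distance from the workload. A *step function* is a function on $(0,1]$ that, for some $J$, is constant on each interval $((I-1)/J,I/J]$. Throughout,
$$\ell=\pi^{-1}\log n,\qquad\Lambda=k+\sqrt k\,\ell,\qquad \log_+x=\max(\log x,0).$$

**A1.** The kernel $a(u,v)$ is a finite sum of products $f(u)g(v)$, where $f$ and $g$ are uniform limits of step functions.

**A2.** The workload is $A=A^0+\Delta$, where $A^0_{ij}=a(i/n,j/n)1_{\{j\le i\}}$ and $\max_i|\Delta_i|=o(\log n)$ as $n\to\infty$.

**Example 2.1.** Gradient descent with learning rate $\chi(t/n)$, momentum $\gamma\in[0,1)$ and weight decay factor $1-\omega/n$ has workload
$$A_{ij}=\sum_{t=j}^i\chi(t/n)\,\gamma^{t-j}(1-\omega/n)^{i-t}.$$
Let $\chi$ be piecewise Lipschitz and left continuous, with finitely many jumps, all at rational points. This covers linear, cosine, exponential and step decay, with or without warm-up. Then A1 holds for
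$$a(u,v)=\frac{\chi(v)e^{-\omega(u-v)}}{1-\gamma}.$$
The entry $\Delta_{ij}$ is $O(1/n)$ plus terms that decay geometrically in the distance of $j$ from $i$ or from a jump. Hence the rows of $\Delta$ have bounded norm and A2 holds.

### 2.4. Main results

The first result is nonasymptotic and concerns plain gradient descent.

**Theorem 2.1 (Sharp error).** *For all $k,b\ge1$,*
$$-\sqrt k\Big[4+\frac1\pi\log\Big(1+\frac{\log n}{\sqrt k}\Big)\Big]\le\mathcal E^{\rm sep}_{\rm mean}(M_n)-\frac23k-\frac{\sqrt k}\pi\log_+\frac b{\sqrt k}\le20\sqrt k.$$
*The same inequalities hold for the infimum over banded factorizations, under either participation rule.*

The logarithmic term therefore disappears once $k\ge n^{2/3}$. By Lemma 1, a fixed momentum $\gamma$ multiplies the error by $(1-\gamma)^{-1}$, up to $O(\sqrt k)$.

For general workloads, write $s\oplus t=s+t$ under (sep) and $s\oplus t=(s^2+t^2)^{1/2}$ under (cyc). For a probability density $p$ on $(0,1]$, put
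$$\alpha_p(v)=\Big(\int_v^1a(u,v)^2p(u)\,du\Big)^{1/2},\qquad\beta_p(v)=|a(v,v)|\sqrt{p(v)},$$
$$F(p)=\int_0^1\big[k\,\alpha_p(v)\big]\oplus\big[\sqrt k\,\ell\,\beta_p(v)\big]\,dv.\tag{2}$$
The first term is the cost of frequency zero. The second is the cost of all other frequencies in the block at time $v$.

**Theorem 2.2 (Many epochs).** *Assume A1 and A2. If $k\to\infty$, with $b\ge1$ arbitrary, then under either rule*
$$\mathcal E_{\rm mean}(A)=F(1)+o(\Lambda),\qquad\mathcal E_{\max}(A)=\sup_pF(p)+o(\Lambda).$$

For fixed $k$, let $\mathcal Q$ be the set of measurable $q\ge0$ on $(0,1]$ whose integral over every interval of length $1/k$ is at most one. Under (cyc), $q$ is also required to have period $1/k$.

**Theorem 2.3 (Fixed number of epochs).** *Assume A1 and A2. If $k$ is fixed and $n\to\infty$, then under either rule*
$$\frac{\mathcal E_{\rm mean}(A)}\ell\to\sup_{q\in\mathcal Q}\int_0^1|a(v,v)|\sqrt{q(v)}\,dv,\qquad\frac{\mathcal E_{\max}(A)}\ell\to\sup_{q\in\mathcal Q}\Big(\int_0^1a(v,v)^2q(v)\,dv\Big)^{1/2}.$$

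Under (sep), the values in both theorems are attained asymptotically by banded factorizations. For plain gradient descent the variational problems can be solved explicitly.

**Theorem 2.4 (Closed forms).** *Let $\tau=k/\ell^2$, and let $\xi>0$ solve $\xi-\log(1+\xi)=2\tau$. As $n\to\infty$, uniformly in $k$,*
$$\mathcal E^{\rm sep}_{\rm mean}(M_n)\sim\tfrac23k+\sqrt k\,\ell,\qquad\mathcal E^{\rm cyc}_{\rm mean}(M_n)\sim\frac{2}{3\sqrt k}\big[(k+\ell^2)^{3/2}-\ell^3\big],$$
$$\mathcal E^{\rm sep}_{\max}(M_n)\sim\tfrac12\ell^2\xi,\qquad\mathcal E^{\rm cyc}_{\max}(M_n)\sim\begin{cases}\ell^2\sqrt{e^\tau-1},&\tau\le\log2,\\ k+(1-\log2)\ell^2,&\tau\ge\log2.\end{cases}$$

**Remark 2.1.** Banded noise must vary over time to be optimal. Suppose that $C$ is banded and either has equal column norms, or is lower triangular Toeplitz with at most $b$ nonzero leading diagonals. Put $x=\max_jX_{jj}$. The pattern $\{1,b+1,\dots\}$ gives $\operatorname{sens}(C)^2\ge kx$. Splitting a vector into its $b$ residue classes gives $\|C\|^2\le bx$. Since $|A_i|\le|B_i|\,\|C\|$, the mean error is at least $\|A\|_F/b$. For $A=M_n$ this exceeds $k/\sqrt2$, while the optimum is asymptotic to $2k/3$ when $k/\ell^2\to\infty$. The benefit of unequal noise levels in full-batch descent is already known; see Hong, Wang and Zhou (2022).

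**Remark 2.2.** Under (sep), the results are unchanged if $\operatorname{sens}(C)^2$ is replaced by its customary upper bound, the maximum over patterns $S$ of $\sum_{i,j\in S}|X_{ij}|$. Indeed, the two quantities agree for banded factorizations.

### 2.5. Illustrations

**Example 2.2.** For a schedule $\chi\ge0$ without momentum or weight decay, Theorem 2.2 gives
$$\mathcal E^{\rm sep}_{\rm mean}=k\int_0^1\chi(v)\sqrt{1-v}\,dv+\sqrt k\,\ell\int_0^1\chi(v)\,dv+o(\Lambda).$$
For linear decay, $\chi(v)=1-v$, this is $\frac25k+\frac12\sqrt k\,\ell+o(\Lambda)$. The designs of Remark 2.1 have error at least $(1+o(1))k/2$. They thus lose at least 25 percent when $k/\ell^2\to\infty$.

**Example 2.3.** For the same workload with $k$ fixed, Theorem 2.3 and the Cauchy–Schwarz inequality give
$$\frac{\mathcal E^{\rm cyc}_{\rm mean}}{\ell}\to\Big(\int_0^{1/k}\Big[\sum_{e=0}^{k-1}\chi(v+e/k)\Big]^2dv\Big)^{1/2}.$$
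For one epoch, the limits for the mean and maximum errors are $\|\chi\|_{L^2}$ and $\|\chi\|_{L^\infty}$.

**Example 2.4.** Take $\chi=1$, $\gamma=0$ and weight decay $\omega>0$, and put $y=(1-e^{-2\omega})^{1/2}$. As $k\to\infty$,
$$\mathcal E^{\rm sep}_{\rm mean}\sim k\,\frac{\operatorname{artanh}y-y}{\sqrt2\,\omega^{3/2}}+\sqrt k\,\ell.$$

## 3. Proofs

We first prove three propositions: a general lower bound, a construction with overlapping blocks, and matching bounds for step kernels. The local spectral quantity is
$$\lambda_m=\frac1m\sum_{s=1}^{m-1}\frac1{|1-e^{2\pi is/m}|}\ge\frac1\pi\log_+\frac m2;\tag{3}$$
see Lemma 3.

### 3.1. Propositions

The first proposition refines the trace-norm duality used by Matoušek, Nikolov and Talwar (2020) and Kalinin et al. (2025). The new ingredient is an independent random displacement of each participation. It allows the same gradient directions to act on frequency zero and on the other frequencies at once.

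Consider a family of disjoint intervals of $\{1,\dots,n\}$, called *cells*, of common length $m$. Suppose that for each cell $c$:

- $P$ is constant on $c$;
- the diagonal block $A_{cc}$ equals $d_cM_m$;
- outside the rows of $c$, all columns indexed by $c$ equal one vector $a_c$, which is constant on each of the other cells.

Let $\Sigma$ be a random set of cells and put
$$q_c=\Pr(c\in\Sigma),\qquad s_c=q_c\Big(\sum_{i\notin c}P_ia_c(i)^2\Big)^{1/2},\qquad t_c=\lambda_m|d_c|\sqrt{q_cP(c)}.$$

**Proposition 1.** *(i) If every choice of one index from each cell of $\Sigma$ is a pattern, then $\mathcal E_P(A)\ge\sum_c(s_c+t_c)$.*

*(ii) If this holds for the choices in which all indices have the same position in their cells, then $\mathcal E_P(A)\ge\sum_c(s_c^2+t_c^2)^{1/2}$.*

*Proof.* Discard the cells with $q_c=0$, and regard $P$ also as a diagonal matrix. Let $H$ and $G$ be random matrices of equal size with $\mathbb E[HH^\top]\preceq P$. For any factorization,
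$$\mathbb E\langle H,AG\rangle=\mathbb E\langle B^\top H,CG\rangle\le\Big(\sum_iP_i|B_i|^2\Big)^{1/2}\big(\mathbb E\|CG\|_F^2\big)^{1/2}.\tag{4}$$
We construct $H$ and an admissible $G$.

Independently of $\Sigma$, choose a uniform index $j_c$ in each cell. In case (i) these choices are independent. In case (ii) they share one uniform position. Let $O$ be the matrix of Lemma 3. Let $o_c\in\mathbb R^n$ be the column of $O$ that corresponds to the position of $j_c$, placed in the rows of $c$.

Let $\Pi$ be the orthogonal projection that averages within each cell and leaves the other coordinates unchanged. It commutes with $P$. Append one zero column per cell to $\Pi P^{1/2}$ and call the result $H_0$. For deterministic unit vectors $g_c$ and $h_c$, to be chosen below, set
$$G=\sum_{c\in\Sigma}e_{j_c}g_c^\top,\qquad H=H_0+\sum_{c\in\Sigma}\eta_co_ch_c^\top,\qquad\eta_c=\pm\sqrt{P(c)/q_c},$$
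where $\eta_c$ has the sign of $d_c$. Then $G$ is admissible. In case (ii), take the $h_c$ to be the appended coordinate vectors.

We have $\mathbb E[o_c\mid\Sigma]=0$, so the cross terms with $H_0$ in $\mathbb E[HH^\top]$ vanish. The terms involving two different cells also vanish, by independence in case (i) and because $h_c\perp h_{c'}$ in case (ii). Cell $c$ contributes the block $(P(c)/m)OO^\top$. Therefore
$$\mathbb E[HH^\top]\preceq P\Pi+P(I-\Pi)=P.$$

Next put $v_c=q_cH_0^\top A1_c/m$. Outside $c$, the vector $A1_c/m$ equals $a_c$ and is unchanged by $\Pi$. Hence $|v_c|\ge s_c$.

For $c'\ne c$, the column $Ae_{j_{c'}}$ is constant on $c$ and is therefore orthogonal to $o_c$. Also,
$$\mathbb E[o_c^\top Ae_{j_c}]=d_c\operatorname{tr}(O^\top M_m)/m=d_c\lambda_m.$$
It follows that
$$\mathbb E\langle H,AG\rangle=\sum_c\langle g_c,\ v_c+t_ch_c\rangle.$$
In case (i), take $g_c=h_c$ in the direction of $v_c$. In case (ii) we have $h_c\perp v_c$, and we take $g_c$ in the direction of $v_c+t_ch_c$. Both claims now follow from (4). $\square$

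Under (sep) we shall use the following cells. Put
$$\rho=\sqrt k+\log n,\qquad m=\lceil b/\rho\rceil,\qquad w=\lceil(b-1)/m\rceil+1,\qquad\kappa=\frac n{wm}.\tag{5}$$
The cells are the first $\lfloor n/m\rfloor$ consecutive intervals of length $m$. The set $\Sigma$ consists of the cells whose number lies in a uniformly chosen residue class modulo $w$, so $q_c=1/w$.

Indices in different cells of $\Sigma$ are at least $(w-1)m+1\ge b$ apart, so case (i) applies. Moreover, $b\le wm\le b+2(m-1)$ and $m-1<b/\rho$. Thus
$$\frac k{1+2/\rho}\le\kappa\le k.\tag{6}$$

For the second proposition, let $R$ be the largest power of two not exceeding $\sqrt k$. Divide $\{1,\dots,n\}$ into the *segments* $\{j:(t-1)b/R<j\le tb/R\}$, $1\le t\le kR$, some of which may be empty. Let $M^\circ$ be the workload whose $i$th row sums all segments that precede the segment of $i$. The proof below is a flow argument of the kind used to bound effective resistances (Doyle and Snell, 1984).

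**Proposition 2.** *Under (sep), a banded factorization of $M^\circ$ has mean error at most $\frac23k+17\sqrt k$.*

*Proof.* For $1\le e\le k$ and $0\le\phi<R$, let $Z_e(\phi)$ be the sum of the data over the first $(e-1)R+\phi$ segments. Put $Z_0=0$. Each row of $M^\circ$ in epoch $e$ is one of the forms $Z_e(\phi)$.

For the levels $r\ge0$ with $2^r<R$, set
$$x_e=\sqrt{(k-e+1)/k},\qquad y_r=2^{-r/3}/R,\qquad h_r=\lceil4^{r/3}\rceil.$$
Make two kinds of measurements:

- the *long* differences $Z_e(\phi)-Z_{e-1}(\phi)$, with weight $x_e/R$;
- the *short* differences $Z_e(\psi+2^r)-Z_e(\psi)$, for $0\le\psi<R-2^r$, with weight $2^{-r}y_r$.

The long differences are overlapping blocks of length $b$ with shift about $b/R$. Every measurement is a sum over at most $b$ consecutive steps, so it meets a pattern at most once. A given step lies in at most $2^r$ short differences of level $r$.

Write $\sigma=\sum_ex_e$, so that $\sigma\le\frac23k+1$. Since $\sum_r2^{-r/3}<5$ and $R>\sqrt k/2$,
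$$\operatorname{sens}(C)^2\le\sigma+k\sum_ry_r\le\sigma+10\sqrt k.\tag{7}$$

To recover $Z_e(\phi)$, let $\nu_r$ be the uniform distribution on the dyadic subinterval of $\{0,\dots,R-1\}$ of size $2^r$ that contains $\phi$. Define probability vectors $\mu_0,\mu_1,\dots$ as follows. Start from $\mu_0=\nu_0$. In stage $r$, move from $\nu_r$ to $\nu_{r+1}$ in $h_r$ equal steps. After the last stage, remain at the uniform distribution. By telescoping,
$$Z_e(\phi)=\sum_{s=0}^{e-1}\Big[\langle\mu_s-\mu_{s+1},Z_{e-s}\rangle+\langle\mu_{s+1},Z_{e-s}-Z_{e-s-1}\rangle\Big].$$
Different terms use different measurements, so their variances add.

In stage $r$, the first term is $\pm(2^{r+1}h_r)^{-1}$ times a sum of $2^r$ short differences of level $r$. Its variance is $1/(4h_r^2y_r)$. After the last stage it is zero.

The second term has variance $R|\mu_{s+1}|^2/x_{e-s}$. In stage $r$ this is at most $R2^{-r}/x_e$, because $x_e$ decreases in $e$. After the last stage it equals $1/x_{e-s}$.

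Hence every row in epoch $e$ has variance at most
$$\sum_{e'\le e}\frac1{x_{e'}}+\frac R{x_e}\sum_rh_r2^{-r}+\sum_r\frac1{4h_ry_r}\le\sum_{e'\le e}\frac1{x_{e'}}+\frac{10R}{x_e}+\frac{5R}4.$$
The average over $e$ of the first sum is $\sigma$, and the average of $1/x_e$ is at most $2$. The mean variance is therefore at most $\sigma+22\sqrt k$. Together with (7), this bounds the mean error by $\sigma+16\sqrt k$. $\square$

For the third proposition, let $a$ be a *step kernel*, equal to $a_{IL}$ on the product of the $I$th and $L$th intervals of the grid of mesh $1/J$. Put
$$U_I=\{i:(I-1)/J<i/n\le I/J\},\qquad p_I=P(U_I),$$
$$\underline\alpha_L^2=\sum_{I>L}p_Ia_{IL}^2,\qquad\overline\alpha_L^2=\sum_{I\ge L}p_Ia_{IL}^2,\qquad\beta_L=|a_{LL}|\sqrt{Jp_L}.$$
Define
$$\underline F=\frac1J\sum_L[k\underline\alpha_L]\oplus[\sqrt k\,\ell\beta_L],$$
and define $\overline F$ in the same way with $\overline\alpha_L$. Since $J^{-1}\sum_L\sqrt{p_L}\le J^{-1/2}$,
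$$J^{-1}\sum_L\beta_L\le\|a\|_\infty,\qquad0\le\overline F-\underline F\le k\|a\|_\infty J^{-1/2}.\tag{8}$$

**Proposition 3.** *Fix a step kernel and let $k\to\infty$. Uniformly in $P$,*
$$\mathcal E_P(A^0)\le\overline F+o(\Lambda),$$
*and under (sep) banded factorizations suffice. Uniformly over those $P$ that are constant on each $U_I$,*
$$\mathcal E_P(A^0)\ge\underline F-o(\Lambda).$$

*Proof. Lower bound.* Under (sep), use Proposition 1(i) with the cells (5). Under (cyc), use Proposition 1(ii) with the epochs as cells and with $\Sigma$ containing all of them, so that $m=b$, $w=1$ and $\kappa=k$. In both cases $\kappa\sim k$ and $m/n\to0$. By (3),
$$\lambda_m\ge\ell-O(\log(k+\ell))=\ell-o(\Lambda/\sqrt k).$$

Keep only the cells contained in a single $U_L$. There are $(1+o(1))n/(Jm)$ of them in each $U_L$, and for each one
$$s_c\ge\frac mn\,\kappa\,\underline\alpha_L,\qquad t_c=(1+o(1))\frac mn\sqrt\kappa\,\lambda_m\beta_L.$$
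Summing over the cells and using (8) proves the lower bound.

*Upper bound.* Put $h=1$ under (sep) and $h=\lceil\sqrt k\rceil$ under (cyc). Divide the epochs into consecutive *runs* of $h$ epochs. Call a run *good* if it is complete and lies in a single $U_L$.

At most $J$ runs are not good. The step kernel is a sum of $J$ products, so by Lemma 1(b) and (d) the columns in these runs cost $O(h+\sqrt h\,\Gamma_b)=o(\Lambda)$. By Lemma 1(a) we may delete them. Each $U_L$ contains at most $(1+o(1))k/(Jh)$ good runs.

A row $i\in U_I$ now has two parts. The first is the sum of the totals of the earlier good runs, a run in $U_L$ having coefficient $a_{IL}$. The second is $a_{II}$ times a partial sum within the run of $i$, if that run is good.

Under (sep), measure the total of each good run in $U_L$ with weight $x_L$, and make a root measurement of the run with budget $y_L$. The run adds at most $x_L+y_L$ to the squared sensitivity. This two-level split goes back to Chan, Shi and Song (2011).

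Under (cyc), let $z_1,\dots,z_h\in\mathbb R^b$ be the epochs of a good run and let $\bar z$ be their average. The partial sum at position $t$ of epoch $e$ is
$$\sum_{e'<e}1^\top z_{e'}+(M_b\bar z)_t+\big(M_b(z_e-\bar z)\big)_t.\tag{9}$$
The first two terms of (9) define workloads of negligible cost:

- Measuring every epoch total with weight one yields the first term. The squared sensitivity is at most $k$ and the variance at most $h$, so the cost is $O(\sqrt{kh})=o(\Lambda)$.
- Root measurements of every $\bar z$ with budget one yield the second term. The squared sensitivity is at most $k/h$, so the cost is $O(\sqrt{k/h}\,\Gamma_b)=o(\Lambda)$.

Remove both terms by Lemma 1. For a good run in $U_L$, measure its total with weight $x_L/h$, and make root measurements of all the $z_e-\bar z$ with budget $y_L=x_L$.

A cyclic pattern places vectors $g_1,\dots,g_h$, of norm at most one, at the same position of the $h$ epochs. The run therefore adds to the squared sensitivity at most
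$$x_Lh|\bar g|^2+x_L\sum_e|g_e-\bar g|^2=x_L\sum_e|g_e|^2\le hx_L.$$

Up to factors $1+o(1)$, the squared sensitivity is thus at most $kJ^{-1}\sum_L(x_L+y_L)$ under (sep) and at most $kJ^{-1}\sum_Lx_L$ under (cyc). Under both rules, a row in $U_I$ has variance at most
$$\frac kJ\sum_{L\le I}\frac{a_{IL}^2}{x_L}+\frac{\Gamma_b^2a_{II}^2}{y_I},$$
again up to a factor $1+o(1)$. The $P$-average of this expression is
$$\frac1J\sum_L\Big[\frac{k\overline\alpha_L^2}{x_L}+\frac{\Gamma_b^2\beta_L^2}{y_L}\Big].$$
Now choose the scales as follows, taking a limit of positive values when one of them vanishes:
$$x_L=\sqrt k\,\overline\alpha_L,\quad y_L=\Gamma_b\beta_L\quad\text{(sep)},\qquad x_L=y_L=(k\overline\alpha_L^2+\Gamma_b^2\beta_L^2)^{1/2}\quad\text{(cyc)}.$$
Since $\Gamma_b\le\ell+2$, the error is at most $\overline F+o(\Lambda)$. $\square$

### 3.2. Proof of theorems

*Proof of Theorem 2.1.* The matrix $M_n-M^\circ$ is block diagonal and computes partial sums within segments. Their lengths are at most
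$$m'=\lceil b/R\rceil\le\min\{b,\ 4\max(1,b/\sqrt k)\}.$$
Root measurements with budget one give a banded factorization of this matrix. By (1), its error is at most
$$\sqrt k\,\Gamma_{m'}\le\frac{\sqrt k}\pi\log_+\frac b{\sqrt k}+2\sqrt k.$$
Proposition 2 and Lemma 1(a) give the upper bound. It also holds under (cyc), since cyclic patterns are $b$-separated.

For the lower bound, apply Proposition 1(i) with uniform $P$ and the $N=\lfloor n/m\rfloor$ cells (5):
$$\mathcal E^{\rm sep}_{\rm mean}(M_n)\ge\kappa\,\frac mn\sum_{c=1}^N\sqrt{1-\frac{cm}n}+\sqrt\kappa\,\frac{Nm}n\,\lambda_m.$$
By (6), the first term is at least
$$\kappa\int_{m/n}^1\sqrt{1-u}\,du\ge\tfrac23\kappa-1\ge\tfrac23k-\tfrac43\sqrt k-1.$$
For the second term, note that $\sqrt\kappa\ge\sqrt k(1-1/\rho)$, $Nm/n\ge1-1/\rho$ and $\log_+(m/2)\le\rho$. By (3), this term is at least $\pi^{-1}\sqrt k\,[\log_+(m/2)-2]$. Finally,
$$\log_+\frac m2\ge\log_+\frac b{\sqrt k}-\log2-\log\Big(1+\frac{\log n}{\sqrt k}\Big).$$
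Since $\frac43+1+(2+\log2)/\pi<4$, the lower bound follows.

It remains to treat banded factorizations under (cyc). In the argument above, each index is selected with probability at most $1/(wm)\le1/b$. For banded $X$ this gives
$$\mathbb E\|CG\|_F^2\le b^{-1}\operatorname{tr}X.$$
The right side is the average over the residue classes $S$ of $\sum_{j\in S}X_{jj}$, so it is at most the squared cyclic sensitivity. Thus (4) gives the same lower bound. $\square$

*Proof of Theorem 2.2.* Fix $\varepsilon>0$. By A1 there is a step kernel $a'$ such that $a-a'$ is a finite sum of products $f(u)g(v)$ with $\sum\|f\|_\infty\|g\|_\infty\le\varepsilon$. Its grid size $J$ can be replaced by any multiple. Let $A'$ be the workload of $a'$.

Lemma 1(d) gives $\mathcal E_{\max}(M_n)\le3\Lambda$. Hence Lemma 1 and A2 yield, uniformly in $P$,
$$|\mathcal E_P(A)-\mathcal E_P(A')|\le\mathcal E_{\max}(A-A')\le3\varepsilon\Lambda+o(\Lambda).\tag{10}$$
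Replacing $a$ by $a'$ changes $F(p)$ by at most $\varepsilon\Lambda$, for every $p$. It therefore suffices to treat a step kernel, with $J$ arbitrarily large.

Let a density $p$ have masses $p_1,\dots,p_J$ on the grid intervals. On the $L$th interval, $\underline\alpha_L\le\alpha_p\le\overline\alpha_L$. Moreover, $s\oplus t\sqrt p$ is concave in $p$ under both rules. By Jensen's inequality, $F(p)\le\overline F$. If $p$ is constant on each grid interval, then also $F(p)\ge\underline F$.

For uniform $P$ the masses are $1/J+O(1/n)$. Proposition 3 and (8) then show that $\mathcal E_{\rm mean}$ is within $k\|a\|_\infty J^{-1/2}+o(\Lambda)$ of $F(1)$.

For the maximum error, Lemma 2 gives $\mathcal E_{\max}=\sup_P\mathcal E_P$. By Proposition 3, this lies between $\sup\underline F-o(\Lambda)$ and $\sup\overline F+o(\Lambda)$, the suprema being over all mass vectors. The number $\sup_pF(p)$ lies between $\sup\underline F$ and $\sup\overline F$. Apply (8) and let $J\to\infty$. $\square$

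*Proof of Theorem 2.3.* Every $q\in\mathcal Q$ has $\int q\le k$. A uniform change of size $\varepsilon$ in the kernel therefore changes either limit by at most $\varepsilon\sqrt k$. By (10), we may assume that $A=A^0$ for a step kernel with $J=kw$, where $w$ is a fixed integer. Then $U_{c+w}=U_c+b$.

Call a subset of $\{1,\dots,J\}$ *allowed* if its elements are at least $w$ apart under (sep), or congruent modulo $w$ under (cyc). Let $\mathcal Q_J$ be the convex hull of the indicator vectors of the allowed sets. Put $\zeta_c=|a_{cc}|\sqrt{p_c}$ and
$$\Phi=\max_{q\in\mathcal Q_J}\sum_c\zeta_c\sqrt{q_c}.$$

Take as cells the first $m=\lfloor n/J\rfloor$ indices of each $U_c$. Let $\Sigma$ be a random allowed set whose marginals attain the maximum. If $P$ is constant on each $U_c$, Proposition 1(ii) gives $\mathcal E_P\ge(\Phi-o(1))\ell$.

Conversely, let $P$ be arbitrary. The part of $A$ outside the blocks $U_c\times U_c$ costs $O(1)$, as one sees by measuring the $J$ totals. Make a root measurement of each $U_c$ with budget $y_c$. A pattern meets each $U_c$ at most once, and the $U_c$ that it meets form an allowed set. Hence
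$$\mathcal E_P\le(\ell+2)\Big(\max_{q\in\mathcal Q_J}\sum_cq_cy_c\Big)^{1/2}\Big(\sum_c\frac{\zeta_c^2}{y_c}\Big)^{1/2}+O(1).$$
If all $\zeta_c>0$, the maximizer $q^*$ in the definition of $\Phi$ is strictly positive. Take $y_c=\zeta_c/\sqrt{q_c^*}$. First-order optimality of $q^*$ shows that both bracketed quantities equal $\Phi$. The general case follows by increasing the $\zeta_c$ slightly. Thus $\mathcal E_P\le\ell\Phi+O(1)$, uniformly in $P$.

It remains to compare $\mathcal Q_J$ with $\mathcal Q$. For $q\in\mathcal Q_J$, the step function with values $Jq_c$ is dominated by a member of $\mathcal Q$. Conversely, the masses $q_c$ of a member of $\mathcal Q$ on the grid intervals belong to $\mathcal Q_J$. Under (cyc) this is immediate.

Under (sep) it follows by systematic sampling (Madow, 1949). Lay intervals of lengths $q_1,\dots,q_J$ end to end, and select those that meet a uniformly shifted copy of $\mathbb Z$. Any $w$ consecutive lengths sum to at most one, so the selected set is almost surely allowed. Its marginals are the $q_c$.

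By the Cauchy–Schwarz inequality on each grid interval, the value of $\Phi$ at $p_c=1/J$ is the first limit in the theorem. The supremum of $\Phi$ over $(p_c)$ is $\max_q(\sum_ca_{cc}^2q_c)^{1/2}$, which is the second limit. Lemma 2 completes the proof. $\square$

*Proof of Theorem 2.4.* By passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$. If $k$ is constant, Theorem 2.3 with $a=1$ shows that all four errors are asymptotic to $\sqrt k\,\ell$. So are the four stated expressions, because $\tau\to0$.

If $k\to\infty$, Theorem 2.2 applies. Since $F(1)\ge\Lambda/3$, its remainder is relatively negligible. The two mean errors follow by integrating (2).

For the maximum errors, write $\bar p(v)=\int_v^1p$. Given positive functions $x$ and $y$, with $x=y$ under (cyc), put
$$V(u)=\tau\int_0^u\frac{dv}{x(v)}+\frac1{y(u)}.$$
Fubini's theorem gives $\int pV=\int(\tau\bar p/x+p/y)$. By the Cauchy–Schwarz inequality, for every density $p$,
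$$\frac{F(p)^2}{k\ell^2}\le\sup V\cdot\begin{cases}\int(x+y)&\text{(sep)},\\ \int x&\text{(cyc)}.\end{cases}$$
Equality holds if $V$ is maximal on the support of $p$ and, in addition, $(x,y)=(\sqrt{\tau\bar p},\sqrt p)$ under (sep), or $x$ is proportional to $\sqrt{\tau\bar p+p}$ under (cyc). We exhibit such a $p$ in each case.

Under (sep), put $\theta=\xi/(1+\xi)$. Let $s=\sqrt{\bar p}$ solve
$$-2ss'=p=4\tau\theta^{-2}(1-\theta s)^2,\qquad s(0)=1.$$
This solution reaches zero at time
$$\frac{\theta^2}{2\tau}\int_0^1\frac{s\,ds}{(1-\theta s)^2}=\frac{\xi-\log(1+\xi)}{2\tau}=1,$$
so $p$ is a probability density. With $x=\sqrt\tau\,s$ and $y=\sqrt p$ we have $y'=\sqrt\tau\,y^2/s$, and hence $V'=0$. Therefore
$$\int(x+y)=\int pV=V(0)=\frac{\xi}{2\sqrt\tau},$$
and $\sup_pF(p)=\ell^2\xi/2$.

Under (cyc), put $u_0=(1-\tau^{-1}\log2)_+$, $x(u)=e^{\tau(u-u_0)_+}$ and $Z=x(1)=\min(e^\tau,2)$. Take
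$$\bar p=\frac{x(Z-x)}{Z-1},\qquad p=\frac{\tau x(2x-Z)}{Z-1}.$$
Then $p=-\bar p'$ is a probability density supported on $[u_0,1]$, and $\tau\bar p+p=\tau x^2/(Z-1)$. The function $V$ increases on $[0,u_0]$ and is constant afterwards. Consequently,
$$\sup_pF(p)=\ell^2\,\frac{\tau u_0+Z-1}{\sqrt{Z-1}},$$
which is the stated expression. $\square$

## 4. Numerical values

Table 1 evaluates the formulas of Theorem 2.4. The entries are limits, not simulation results, and lower-order terms can be appreciable for moderate $n$.

**Table 1.** Limit of the optimal error divided by $\ell^2$ when $k/\ell^2\to\tau$.

| $\tau$ | mean, sep | mean, cyc | max, sep | max, cyc |
|---|---|---|---|---|
| 0.25 | 0.667 | 0.530 | 0.679 | 0.533 |
| 1 | 1.667 | 1.219 | 1.753 | 1.307 |
| 4 | 4.667 | 3.393 | 5.218 | 4.307 |
| 16 | 14.667 | 11.515 | 17.800 | 16.307 |

The two participation rules are asymptotically equivalent when $\tau\to0$ or $\tau\to\infty$, but not in between. By Theorem 2.1, banded factorizations achieve only the first column even when participation is cyclic. At $\tau=2$, their mean error is about $1.39$ times the cyclic optimum.

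## 5. Final remarks

The leading term of the optimal multi-epoch error is now determined for both participation rules, both error criteria and all workloads satisfying A1 and A2. For the mean error of plain gradient descent under minimum separation, the second term is determined as well.

The results concern factorization mechanisms without privacy amplification, in model dimension at least $k$. In a fixed small dimension the upper bounds remain valid, but the constants may be smaller. We have not treated a separate cap of fewer than $n/b$ participations, or schedules whose shape degenerates as $n$ grows. For $k$ much smaller than $\log^2n$, the bounds of Theorem 2.1 leave a gap of order at most $\sqrt k\log\log n$. For one epoch and a constant learning rate, the bounds of Henzinger, Kalinin and Upadhyay (2025) are sharper than ours.

## Appendix

Lemmas 1 and 2 hold under either participation rule. They remain true when all infima are restricted to banded factorizations, because the operations in their proofs preserve bandedness.

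**Lemma 1.** *Let $\mathcal E$ denote $\mathcal E_P$ or $\mathcal E_{\max}$. Then:*

*(a) $\mathcal E(A_1+A_2)\le\mathcal E(A_1)+\mathcal E(A_2)$.*

*(b) $\mathcal E(D_1AD_2)\le\|D_1\|\,\|D_2\|\,\mathcal E(A)$ for diagonal $D_1$ and $D_2$.*

*(c) $\mathcal E(\Delta)\le\sqrt k\max_i|\Delta_i|$.*

*(d) If the diagonal zero-one matrix $D$ selects $k'$ epochs, then $\mathcal E(M_nD)\le k'+\sqrt{k'}\,\Gamma_b$.*

*Proof.* For (a), rescale each factorization so that its sensitivity equals the relevant norm of its left factor. Then place the left factors side by side and stack the right factors. Squared sensitivities and squared norms are subadditive under this operation.

For (b), use the factorization $(D_1B)(CD_2)$, and note that $D_2G/\|D_2\|$ is admissible whenever $G$ is. For (c), take $C=I$.

For (d), split each row into the totals of the earlier selected epochs and a partial sum within its own epoch. Measuring the totals with weight one costs at most $k'$. Root measurements of the selected epochs cost at most $\sqrt{k'}\,\Gamma_b$. Now apply (a). $\square$

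**Lemma 2.** *$\mathcal E_{\max}(A)=\sup_P\mathcal E_P(A)$.*

*Proof.* Let $\mathcal V$ be the set of vectors $(|B_i|^2)_{i\le n}$ arising from factorizations with $\operatorname{sens}(C)\le1$. Given two such factorizations and $t\in[0,1]$, multiply both factors of the first by $\sqrt t$ and both factors of the second by $\sqrt{1-t}$, and stack them. This shows that $\mathcal V$ is convex. The claim is the minimax theorem for $\langle P,V\rangle$, with $P$ in the compact simplex and $V\in\mathcal V$. $\square$

**Lemma 3.** *There is a real $m\times m$ matrix $O$ with $\|O\|\le1$, $O1=O^\top1=0$ and $\operatorname{tr}(O^\top M_m)=m\lambda_m$. Moreover, (3) holds.*

*Proof.* Let $Q$ be the orthogonal projection onto $1^\perp$. If $z\perp1$, the last coordinate of $M_mz$ is zero, so the cyclic difference of $M_mz$ is $z$. Thus $QM_mQ$ is the inverse, on $1^\perp$, of the cyclic difference operator. Its nonzero singular values are $|1-e^{2\pi is/m}|^{-1}$ for $1\le s<m$.

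Take for $O$ the partial isometry in the polar decomposition of $QM_mQ$. Then $O=QOQ$, and $\operatorname{tr}(O^\top M_m)$ is the sum of these singular values. Finally, $|1-e^{2\pi is/m}|\le2\pi\min(s,m-s)/m$, so
$$\lambda_m\ge\frac1\pi\sum_{1\le s<m/2}\frac1s\ge\frac1\pi\log_+\frac m2.\qquad\square$$
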